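\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,enumitem,mathrsfs,amsmath,amsthm,amssymb,lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Pb}{\overline{\mathscr{P}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of the classification and stability of stationary
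solutions to the stochastic Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dunlap, Graham and Ryzhik studied the viscous Burgers equation on $\R$ with a
homogeneous, white-in-time, spatially smooth Gaussian potential. They proved
that every mean carries exactly one extremal space-time stationary law of finite
variance, and that this law attracts decaying perturbations of periodic data. We
give a short, self-contained proof of these theorems and of the underlying
well-posedness. The solution at a point is an average of a monotone function of
the endpoint of a directed polymer. This function has mean slope $-1/t$, and the
spatial average of the data fixes the endpoint up to $o(t)$. Hence solutions with
the same average merge. Existence, uniqueness and stability all follow from this
estimate.
\end{abstract}

\section{Introduction}

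\subsection*{The equation and its solutions}

This paper concerns the stochastic Burgers equation
\begin{equation}\label{eq:burgers}
 du=\tfrac12\big[\partial_x^2u-\partial_x(u^2)\big]\,dt+d(\partial_xV),
 \qquad x\in\R.
\end{equation}
The potential is built from a Gaussian white noise $W$ on $\R^2$ and a kernel
$\rho$:
\[
 V(t,x)-V(s,x)=\int_s^t\!\int_\R\rho(x-z)\,W(dr\,dz),
 \qquad \sigma:=\|\rho\|_{L^2(\R)}.
\]
Our purpose is to give a short proof of the three theorems that Dunlap, Graham
and Ryzhik established for this equation \cite[Theorems 1.1, 1.2 and 1.5]{DGR}.
They introduce $\rho$ as an element of $C^\infty\cap H^1$ and work throughout with
a spatially smooth $V$, all of whose derivatives are used
\cite[Lemma 2.4]{DGR}. We make the same standing assumption on $V$. A Gaussian
field with smooth paths is smooth in mean square, so the assumption amounts to
$\rho\in H^k(\R)$ for every $k$.

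Set $\jx=\sqrt{4+x^2}$ and $\|v\|_{(\ell)}=\esssup_x\jx^{-\ell}|v(x)|$. For
$m\in(0,1)$, let $\cL_m$ consist of the functions with $\|v\|_{(\ell)}<\infty$ for
all $\ell>m$. The continuous functions in $\cL_m$, topologized by these norms,
form a separable Fr\'echet space $\cX_m$. Its Borel sets are generated by the
point evaluations.

A (strong) \emph{solution} with initial condition $v\in\cL_m$ is a function $u$ on
$(0,\infty)\times\R$ with the following properties. The functions
$u,\partial_xu,\partial_x^2u$ are continuous, and \eqref{eq:burgers} holds at
each $x$ when integrated between any two positive times. Also,
$\sup_{0<t\le T}\|u(t,\cdot)\|_{(\ell)}<\infty$ for all $T<\infty$ and $\ell>m$,
and $u(t,\cdot)\to v$ in distributions as $t\downarrow0$.

\begin{thm}\label{thm:wp}
Let $m\in(0,1)$. Almost surely, every $v\in\cL_m$ is the initial condition of
exactly one solution $u(t,\cdot)=\Psi_tv$, and $v\mapsto u$ maps $\cX_m$
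continuously into $C_{\mathrm{loc}}([0,\infty);\cX_m)$. The operators
$P_tf(v)=\E f(\Psi_tv)$ form a Feller semigroup on $\cX_m$.
\end{thm}

\subsection*{Stationary solutions: classification and stability}

We let $\Psi_t$ act on $\cX_m^N$ componentwise, with the same noise in every
component, and keep the notation $P_t$. Let $G=\R$ or $G=L\Z$ with $L>0$. Write
$\Pb_G(\cX_m^N)$ for the convex set of probability measures on $\cX_m^N$ that are
invariant under every $P_t^*$ and under translations by $G$, and
$\Pb^{\e}_G(\cX_m^N)$ for the set of its extreme points. Put $X=0$ if $G=\R$. If
$G=L\Z$, let $X$ be uniform on $[0,L]$ and independent of everything else.

\begin{thm}\label{thm:class}
Let $m\in[1/2,1)$ and $\ba\in\R^N$. There is exactly one
$\nu_\ba\in\Pb^{\e}_G(\cX_m^N)$ such that $\bv\sim\nu_\ba$ satisfies
$\E|\bv(X)|<\infty$ and $\E\bv(X)=\ba$. It has $\E(v_j(x)-a_j)^2\le\sigma^2$ for
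all $j$ and $x$, and the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=1.4cm,itemsep=0pt]
\item Almost surely, $\sgn(v_j(x)-v_k(x))=\sgn(a_j-a_k)$ for all $j,k$ and $x$.
\item For every $c\in\R$, the law of $\bv+(c,\dots,c)$ is
 $\nu_{\ba+(c,\dots,c)}$.
\item The measure $\nu_\ba$ belongs to $\Pb^{\e}_{G'}(\cX_{1/2}^N)$ for $G'=\R$
 and for every $G'=L'\Z$, $L'>0$.
\item Almost surely, $\bv$ is smooth, and $\bv$ and each of its derivatives are
 polynomially bounded.
\item If $\nu_\ba=(1-\kappa)\mu_0+\kappa\mu_1$ with $\kappa\in(0,1)$ and
 $G$-invariant probability measures $\mu_i$, then $\mu_0=\mu_1=\nu_\ba$. In
 particular, $\mu_0$ has mean $\ba$ at every point.
\end{enumerate}
\end{thm}

We say that $\bv$ \emph{has average} $\ba$ if $y^{-1}\int_0^y\bv\to\ba$ as
$y\to\pm\infty$.

\begin{thm}\label{thm:stab}
Let $m\in[1/2,1)$. If $\bv\in L^\infty(\R)^N$ has average $\ba$, then
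$\Law(\Psi_t\bv)\to\nu_\ba$ weakly on $\cX_m^N$ as $t\to\infty$.
\end{thm}

These statements contain those of \cite{DGR}. There, uniqueness is proved among
laws with a finite second moment, and (P5) asserts only the equality of the
means. Stability is proved for bounded $\bv$ that can be trapped between periodic
functions with means arbitrarily close to $\ba$. Any such $\bv$ has average $\ba$.
So does the sum of a periodic function of mean $\ba$, an integrable function, and
a function vanishing at infinity.

The proof in \cite{DGR} constructs the dynamics by periodization and obtains
invariant measures as subsequential limits of time averages. It orders jointly
stationary solutions by means of an $L^1$-contraction with a dissipation term and
the Hopf lemma. Extremality comes from a minimal variance property, and stability
from a contraction in a Wasserstein metric. None of these steps is needed here.
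That approach does have the merit of extending in part to other conservation
laws \cite{DDGLR}, whereas ours is tied to the Cole--Hopf transform.

A second approach goes through infinite minimizers and polymers. It was developed
by Bakhtin, Cator and Khanin \cite{BCK} for the inviscid equation, and by Bakhtin
and Li \cite{BL} for the viscous equation with kick forcing. Janjigian,
Rassoul-Agha and Sepp\"al\"ainen \cite{JRS} treated space-time white noise,
starting from the known Brownian invariant measures. Closest to our setting is the
recent preprint of Li \cite{Li}, which studies \eqref{eq:burgers} together with
its infinite-volume polymer measures. It obtains existence and uniqueness of
invariant measures, basins of attraction, and a one force--one solution
principle. We have seen only excerpts of the introduction of \cite{Li}, so we
cannot compare the two arguments step by step, and we claim no priority for the
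improvements on \cite{DGR} listed above. Our proof needs no infinite polymers,
shape theorem or coalescence. It uses only the endpoint of a finite polymer. In
exchange, we obtain pullback convergence in probability rather than almost
surely, which suffices for the theorems above.

\subsection*{The Cole--Hopf transform, monotonicity and shear invariance}

Let $Z_t(x,y)$ be the Green's function of the stochastic heat equation
$d\phi=\frac12\partial_x^2\phi\,dt-\phi\,dV$, and let $h_v(y)=\int_0^yv$. The
Cole--Hopf transform $u=-\partial_x\log\phi$ gives
\begin{equation}\label{eq:average}
 \Psi_tv(x)=\int q_t(x,y)\,\mu^v_{t,x}(dy),\qquad q_t=-\partial_x\log Z_t,
\end{equation}
where $\mu^v_{t,x}$ is the probability measure proportional to
$Z_t(x,y)\e^{-h_v(y)}dy$. The initial condition enters only through this measure.
Two facts drive the proof.
\begin{itemize}[itemsep=0pt]
\item The process $y\mapsto-\partial_yq_t(x,y)$ is nonnegative and stationary,
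 with mean $1/t$. So $q_t(x,\cdot)$ is nearly constant on any given interval of
 length $o(t)$.
\item If $v$ has average $a$, then $\mu^v_{t,x}$ is concentrated within $o(t)$ of
 $x-at$.
\end{itemize}
Thus $\Psi_tv(x)$ is close to $q_t(x,x-at)$ for every $v$ with average $a$.
Proposition~\ref{prop:merge} makes this quantitative. It follows that the
solutions started from the constant $a$ at time $-t$ are Cauchy as $t\to\infty$.
Their limit is a translation-covariant function of the noise, so its law is
ergodic and hence extremal.

The ingredients have earlier sources. The Feynman--Kac construction goes back to
\cite{BC,BCJ}, and \cite{AJRS} treats all initial data at once through the Green's
function in the white noise case. The sign of $\partial_yq_t$ comes from the path
switching of Karlin and McGregor \cite{KM}. De Luca and Le Doussal \cite{DLD}
interpreted $\partial_x\partial_y\log Z_t$ as a non-crossing probability and
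computed its mean from shear invariance. Concentration of the free energy is
standard for Gaussian polymers; see \cite{RT}. Locating a path by shear
invariance and concentration, and summing the errors over scales, are ideas from
\cite{New,BCK,BL}. Comparing increments through the positions of endpoints is
familiar from last-passage percolation \cite{CP}. Finally, the second bound in
Lemma~\ref{lem:flat}, and its use through comparison with constant data, are from
\cite[Section 5.1]{DGR}. Our contribution is the short route through
Proposition~\ref{prop:merge}. Everything we need from these works is proved below.

\subsection*{Organization of the paper}

Section~\ref{sec:wp} proves Theorem~\ref{thm:wp}. Section~\ref{sec:mono}
establishes the monotonicity of $q_t$ and the comparison principle.
Section~\ref{sec:bounded} contains two variance bounds and tightness. The main
argument is in Section~\ref{sec:past}, and Section~\ref{sec:class} deduces
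Theorems~\ref{thm:class} and~\ref{thm:stab}. Routine estimates on the Green's
function are proved in Appendix~\ref{app}.

Besides basic stochastic calculus, Kolmogorov's continuity theorem and Birkhoff's
ergodic theorem, we use two classical inequalities. The Gaussian Poincar\'e
inequality \cite[Theorem 3.20]{BLM} states that $\Var f(\xi)\le\E|\nabla f(\xi)|^2$
for $f\in C^1(\R^n)$ and a standard Gaussian vector $\xi$. The maximal ergodic
inequality \cite[Chapter 1]{Kr} states that a continuous stationary process
$Y\ge0$ satisfies
\begin{equation}\label{eq:maximal}
 \Pm\Big(\sup_{r>0}\frac1r\int_0^rY(y)\,dy>s\Big)\le\frac{\E Y(0)}s,\qquad s>0.
\end{equation}

\section{Solutions in weighted spaces}\label{sec:wp}

In this section we solve \eqref{eq:burgers} by an explicit formula and read off
the weighted bounds from it.

\subsection{The Green's function}

For a continuous path $\gamma:[0,t]\to\R$, let
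\[
 k^\gamma(r,z)=\mathbf 1_{[0,t]}(r)\rho(\gamma_r-z),\qquad
 M_t(\gamma)=\exp\{-W(k^\gamma)-\sigma^2t/2\}.
\]
Here $W(k^\gamma)=\int_0^tV(dr,\gamma_r)$ is a centered Gaussian of variance
$\|k^\gamma\|_{L^2}^2=\sigma^2t$. Expanding $k^\gamma$ in an orthonormal basis
gives a version that is jointly measurable in the path and the noise. Let $B$ be
a standard Brownian motion independent of $W$, and let $\EE$ denote averaging
over such auxiliary paths only. With $g_t(z)=(2\pi t)^{-1/2}\e^{-z^2/2t}$, define
$\zeta_0=1$ and, for $t>0$,
\[
 \gamma^{t,x,y}_r=y+B_r+\frac rt(x-y-B_t),\quad
 \zeta_t(x,y)=\EE M_t(\gamma^{t,x,y}),\quad Z_t(x,y)=g_t(x-y)\zeta_t(x,y).
\]
Replacing $(x,y)$ by $(x+b,y+c)$ adds $c+r(b-c)/t$ to the bridge
$\gamma_r^{t,x,y}$. The corresponding shear of the $(r,z)$-plane preserves
Lebesgue measure, and hence the law of $W$. Therefore
\begin{equation}\label{eq:shear}
 \zeta_t(\cdot+b,\cdot+c)\overset{\mathrm{law}}=\zeta_t
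 \qquad\text{for all }b,c\in\R.
\end{equation}
In the next lemma, proved in Appendix~\ref{app}, $\partial^\alpha$ is any
derivative in $(x,y)$ of order $|\alpha|\ge0$.

\begin{lem}\label{lem:zeta}
The field $\zeta$ has a positive modification for which every
$\partial^\alpha\zeta$ exists and is continuous on $[0,\infty)\times\R^2$. Let
$T<\infty$. Each moment of $\partial^\alpha\zeta$ and of $1/\zeta$ is bounded on
$[0,T]\times\R^2$. For each $\alpha$ and $\ell>0$, there is an almost surely finite
$C$ such that
\begin{equation}\label{eq:growth}
 |\partial^\alpha\log\zeta_t(x,y)|\le C\big(\jx^\ell+|y-x|^\ell\big)
 \qquad\text{on }[0,T]\times\R^2.
\end{equation}
\end{lem}

\subsection{Weighted bounds}

We also use the weaker norm $[v]_\ell=\sup_x\jx^{-\ell}\int_x^{x+1}|v|$. If
$[v]_\ell<\infty$ for some $\ell<1$, then $h_v$ is subquadratic, and for $t>0$ we
may define
\begin{equation}\label{eq:phi}
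 \phi(t,x)=\int Z_t(x,y)\e^{-h_v(y)}\,dy,\qquad
 \Psi_tv=-\partial_x\log\phi(t,\cdot).
\end{equation}
We set $\Psi_0v=v$. By \eqref{eq:growth} we can differentiate in $x$ under the
integral any number of times. This gives \eqref{eq:average}, and an integration by
parts in $y$ turns it into
\begin{equation}\label{eq:average2}
 \Psi_tv(x)=\int\big[v(y)-(\partial_x+\partial_y)\log\zeta_t(x,y)\big]\,
 \mu^v_{t,x}(dy).
\end{equation}
We write $\mu(f)$ for $\int f\,d\mu$.

\begin{lem}\label{lem:weighted}
Let $\ell\in(0,1)$, $A,T\in(0,\infty)$ and $j\ge0$. There is an almost surely
finite $C$, depending on these parameters and the noise but not on $v$, such that
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item if $[v]_\ell\le A$, then $|\partial_x^j\Psi_Tv(x)|\le C\jx^{(j+1)\ell}$ for
 all $x$;
\item if $\|v\|_{(\ell)}\le A$, then $\|\Psi_tv\|_{(\ell)}\le C$ for all
 $t\in[0,T]$.
\end{enumerate}
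\end{lem}

\begin{proof}
Let $0<t\le T$. In the variable $z=y-x$, the density of $\mu^v_{t,x}$ is
proportional to $g_t(z)\e^{\Theta(z)}$, where
$\Theta(z)=\log\zeta_t(x,x+z)-\int_x^{x+z}v$. In both cases,
\[
 |\Theta(z)|\le C(\jx^\ell+|z|^\ell)(1+|z|).
\]
By Jensen's inequality, $\int g_t\e^\Theta\ge\exp(-C\jx^\ell)$. Since $\ell<1$,
there is an $R$, independent of $t,x,v$, such that
$|\Theta(z)|+C\jx^\ell\le z^2/(4T)$ whenever $|z|\ge R\jx^\ell$. For these $z$ the
density is at most $g_t(z)\e^{z^2/4t}=\sqrt2\,g_{2t}(z)$. Hence
$D=\jx^\ell+|y-x|$ satisfies
\begin{equation}\label{eq:Dmoments}
 \mu^v_{t,x}(D^n)\le C_n\jx^{n\ell},\qquad n\ge1.
\end{equation}
In case (b), the integrand in \eqref{eq:average2} is bounded by $CD$, and we are
done. For (a), note that $|\partial_x^i\log Z_T|\le CD$ for each $i\ge1$, so
$|\partial_x^nZ_T|\le CD^nZ_T$. By \eqref{eq:Dmoments},
$|\partial_x^n\phi|\le C\jx^{n\ell}\phi$ at time $T$ for each $n$. The chain rule
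then gives $|\partial_x^n\log\phi|\le C\jx^{n\ell}$ for $n\ge1$.
\end{proof}

\subsection{Well-posedness}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
\emph{Existence.} Fix $\ell\in(m,1)$ and $v\in\cL_m$. Let $\gamma_r=x+B_{t-r}$ be a
Brownian motion run backward from $(t,x)$. Conditioning on $\gamma_0$ shows that
\begin{equation}\label{eq:FK}
 \phi(t,x)=\EE\big[\e^{-h_v(\gamma_0)}M_t(\gamma)\big].
\end{equation}
For a fixed path, $M_t(\gamma)=1-\int_0^tM_s(\gamma)V(ds,\gamma_s)$. Inserting this
in \eqref{eq:FK} and conditioning on $\gamma_s$, we get
\[
 \phi(t,x)=g_t*\e^{-h_v}(x)-\int_0^t\!\int g_{t-s}(x-z)\phi(s,z)\,V(ds,z)\,dz.
\]
On bounded time intervals,
$\|\phi(s,z)\|_{L^2(\Omega)}\le Cg_s*\e^{-h_v}(z)$. Thus the stochastic Fubini
theorem applies, both here and in the usual passage from this mild equation to
the weak one. As $\phi$ and $\partial_x^2\phi$ are continuous for $t>0$, we may let
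the test function tend to $\delta_x$. This gives
$d\phi=\frac12\partial_x^2\phi\,dt-\phi\,dV$ at each $x$. By It\^o's formula and
continuity, $h=-\log\phi$ almost surely satisfies
\begin{equation}\label{eq:KPZ}
 h(t,x)-h(s,x)=\frac12\int_s^t\big[\partial_x^2h-(\partial_xh)^2+\sigma^2\big](r,x)
 \,dr+V(t,x)-V(s,x)
\end{equation}
for all $0<s<t$ and all $x$. Differentiating in $x$ gives \eqref{eq:burgers}.

One null set serves for all compactly supported step functions with rational
values and break points. Every $v\in\cL_m$ is an $L^1_{\mathrm{loc}}$ limit of a
sequence of such functions that is bounded in $\|\cdot\|_{(\ell)}$. By dominated
convergence in \eqref{eq:phi} and its $x$-derivatives, \eqref{eq:KPZ} passes to the
limit. So it holds for all $v$ at once. The required growth bound is
Lemma~\ref{lem:weighted}(b). Substituting $y=x+\sqrt t\,z$ in \eqref{eq:phi} shows
that $h(t,\cdot)\to h_v$ locally uniformly as $t\downarrow0$, so the initial
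condition is attained.

\emph{Continuity.} By the same substitution in \eqref{eq:average2} and dominated
convergence, $(t,x,v)\mapsto\Psi_tv(x)$ is continuous on
$[0,\infty)\times\R\times\cX_m$. A sequence that converges locally uniformly and is
bounded in $\|\cdot\|_{(\ell)}$ converges in $\|\cdot\|_{(\ell')}$ for every
$\ell'>\ell$. By Lemma~\ref{lem:weighted}(b), $(t,v)\mapsto\Psi_tv$ is therefore
continuous with values in $\cX_m$. This is the claimed continuity.

\emph{Uniqueness.} Given two solutions with the same initial condition, let
$\eta$ be their difference and $b$ their sum. Then
$\partial_t\eta=\frac12\partial_x(\partial_x\eta-b\eta)$. Choose
$\chi\in C_c^\infty(\R)$ with $\int\chi=1$, and set
\[
 H(t,x)=\int\chi(y)\int_y^x\eta(t,z)\,dz\,dy
 -\frac12\int_0^t\!\int(\chi'+\chi b)\eta\,dy\,ds.
\]
Then $\partial_xH=\eta$ and
$\partial_tH=\frac12\partial_x^2H-\frac12b\,\partial_xH$. Also
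$|H|\le C\jx^{1+\ell}$ for $t\le T$, and $H\to0$ locally uniformly as
$t\downarrow0$. Since $|b|\le C\jx$, the function $\e^{Rt}(1+x^2)$ is a strict
supersolution on $(0,T]\times\R$ if $R$ is large. The maximum principle gives
$|H|\le\eps\e^{Rt}(1+x^2)$ for every $\eps>0$, so $\eta=0$.

\emph{The semigroup.} For real $s<t$, let $\Psi_{s,t}$ be the solution map from
time $s$ to time $t$. It depends on the noise in $[s,t]$ and has the law of
$\Psi_{t-s}$. By uniqueness, $\Psi_{r,t}=\Psi_{s,t}\circ\Psi_{r,s}$ almost surely
for $r<s<t$, and the two factors are independent. Hence $P_t$ is a semigroup. It
is Feller, on every $\cX_m^N$, by bounded convergence.
\end{proof}

\section{Monotonicity and the comparison principle}\label{sec:mono}

The results of this section rest on the fact that two paths on the line cannot
exchange their order without meeting.

\begin{prop}\label{prop:mono}
Fix $t>0$. Almost surely, $\partial_yq_t\le0$ on $\R^2$. For each $x$, the process
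$y\mapsto-\partial_yq_t(x,y)$ is stationary with mean $1/t$.
\end{prop}

\begin{proof}
Let $x<x'$, and let $I,I'$ be bounded intervals with $I$ to the left of $I'$. Run
independent Brownian motions $\gamma,\gamma'$ backward from $(t,x)$ and $(t,x')$.
Then
\[
 \int_{I'}Z_t(x,y)\,dy\int_IZ_t(x',y)\,dy
 =\EE\big[M_t(\gamma)M_t(\gamma');\ \gamma_0\in I',\ \gamma_0'\in I\big].
\]
On this event the paths meet. Exchange the portions traversed after their first
meeting. By the strong Markov property, this operation preserves the law of the
pair. It leaves $k^\gamma+k^{\gamma'}$ unchanged, and hence also
$M_t(\gamma)M_t(\gamma')$. It maps the event into
$\{\gamma_0\in I,\ \gamma'_0\in I'\}$. So the product above is at most
$\int_IZ_t(x,y)\,dy\int_{I'}Z_t(x',y)\,dy$.

Apply this to rational points and intervals, and use continuity. Almost surely,
\[
 Z_t(x,y')Z_t(x',y)\le Z_t(x,y)Z_t(x',y')\qquad\text{for all }x<x',\ y<y'.
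\]
Thus $-\partial_yq_t=\partial_x\partial_y\log Z_t\ge0$. Moreover,
$-\partial_yq_t=t^{-1}+\partial_y\partial_x\log\zeta_t$. By \eqref{eq:shear} and
Lemma~\ref{lem:zeta}, the last term is the integrable derivative of an integrable
stationary process, so its mean is zero.
\end{proof}

\begin{prop}[Strict comparison]\label{prop:comparison}
Fix $t>0$. Almost surely, whenever $v,\tilde v\in\cL_m$ satisfy $v\le\tilde v$ and
differ on a set of positive measure, we have $\Psi_tv(x)<\Psi_t\tilde v(x)$ for all
$x$.
\end{prop}

\begin{proof}
Write $\mu=\mu^v_{t,x}$ and $q=q_t(x,\cdot)$. The density
$w=d\mu^{\tilde v}_{t,x}/d\mu$ is proportional to $\e^{h_v-h_{\tilde v}}$, so it is
nonincreasing and not constant. The same is true of $q$, by
Proposition~\ref{prop:mono} and because $q(y)=-y/t+o(|y|)$ by \eqref{eq:growth}.
As $\mu$ has full support, \eqref{eq:average} gives
\[
 \Psi_t\tilde v(x)-\Psi_tv(x)
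 =\frac12\iint(q(y)-q(y'))(w(y)-w(y'))\,\mu(dy)\mu(dy')>0.\qedhere
\]
\end{proof}

\section{Solutions started from bounded initial conditions}\label{sec:bounded}

We first bound the solutions with constant data and then deduce tightness for
bounded data. For $v\equiv a$, completing the square in \eqref{eq:phi} gives
\begin{equation}\label{eq:F}
 \Psi_ta=a+\partial_xF_a(t,\cdot),\qquad
 F_a(t,x)=-\log\int g_t(z)\zeta_t(x,x-at+z)\,dz.
\end{equation}
By \eqref{eq:shear}, for each $t$,
\begin{equation}\label{eq:Fstat}
 \text{the random field }(a,x)\mapsto F_a(t,x)\text{ is stationary on }\R^2.
\end{equation}
By Lemma~\ref{lem:zeta} and Jensen's inequality, all moments of $\e^{F_a}$ and of
$\partial_x^j\e^{-F_a}$, $j\ge0$, are bounded on bounded time intervals. Hence the
same holds for $F_a$ and its $x$-derivatives. These derivatives have mean zero by
\eqref{eq:Fstat}.

\begin{lem}\label{lem:flat}
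For all $a,x\in\R$ and $t>0$, we have $\Var F_a(t,x)\le\sigma^2t$ and
$\E(\partial_xF_a(t,x))^2\le\sigma^2$.
\end{lem}

\begin{proof}
We may take $a=x=0$. Then $F_0(t,0)=-\log\EE M_t(\gamma)$, with $\gamma$ as in
\eqref{eq:FK}. Let $(e_i)$ be an orthonormal basis of $L^2(\R^2)$, and put
$\xi_i=W(e_i)$ and $k_i=\langle k^\gamma,e_i\rangle$. Consider
\[
 F^{(n)}=-\log\E\big[\EE M_t(\gamma)\mid\xi_1,\dots,\xi_n\big]
 =-\log\EE\exp\Big\{-\sum_{i\le n}\big(k_i\xi_i+\tfrac12k_i^2\big)\Big\}.
\]
Its gradient in $\xi$ is a weighted average of the vectors $(k_1,\dots,k_n)$, each
of length at most $\sigma\sqrt t$. By the Poincar\'e inequality,
$\Var F^{(n)}\le\sigma^2t$. Martingale convergence gives $F^{(n)}\to F_0(t,0)$
almost surely. The first bound follows from Fatou's lemma, applied to the squared
difference of two independent copies.

For the second bound we follow \cite[Proposition 5.2 and Lemma 5.3]{DGR}. Let
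$0<s<t$. The conditional expectation of $\e^{-F_0(t,0)}=\EE M_t(\gamma)$ given the
noise in $[t-s,t]$ has the law of $\e^{-F_0(s,0)}$. So
$\E F_0(t,0)\ge\E F_0(s,0)$ by Jensen's inequality. Taking expectations in
\eqref{eq:KPZ} with $h=F_0$, we find
\[
 \int_s^t\big[\sigma^2-\E(\partial_xF_0(r,0))^2\big]\,dr\ge0.
\]
This proves the bound for almost every time. Continuity and Fatou's lemma extend
it to every time.
\end{proof}

\begin{prop}\label{prop:tight}
If $v\in L^\infty(\R)$, then $\{\Psi_tv\}_{t\ge1}$ is tight in $\cX_{1/2}$.
\end{prop}

\begin{proof}
Compare $v$ with the constants $\pm\|v\|_{L^\infty}$. By
Proposition~\ref{prop:comparison} and Lemma~\ref{lem:flat},
$\E|\Psi_tv(x)|^2\le C$ for all $t\ge0$ and $x$. For $\ell\in(1/2,1)$ it follows
that
\[
 \E\big([\Psi_tv]_\ell^2\big)\le C\int\jx^{-2\ell}\,\E|\Psi_tv(x)|^2\,dx\le C_\ell.
\]
Now apply Lemma~\ref{lem:weighted}(a) to $\Psi_{t,t+1}$, whose law does not depend
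on $t$. It shows that
$\|\Psi_{t+1}v\|_{(\ell)}+\|\partial_x\Psi_{t+1}v\|_{(2\ell)}$ is bounded in
probability, uniformly in $t\ge0$. By the Arzel\`a--Ascoli theorem, a set on which
this norm is bounded for each $\ell$ in a sequence decreasing to $1/2$ is
precompact in $\cX_{1/2}$. A union bound over the sequence completes the proof.
\end{proof}

\section{Limits of solutions started in the distant past}\label{sec:past}

We now prove the main estimate and use it to construct the stationary solutions.
In this section, $C$ depends only on $\sigma$.

\subsection{Merging of solutions with the same average}

\begin{prop}\label{prop:merge}
Let $a,x\in\R$, $t\ge1$ and $\lambda\ge t^{-1/4}$. Put $y_*=x-at$ and
$\Delta(y)=|y-y_*|$. Suppose that a deterministic $v\in\cL_m$ has a primitive $h$
such that
\begin{equation}\label{eq:hyp}
 |h(y)-ay|\le\lambda^2t+\lambda\Delta(y)\qquad\text{for all }y\in\R.
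\end{equation}
Then $\E|\Psi_tv(x)-\Psi_ta(x)|^{1/3}\le C\lambda^{1/3}$.
\end{prop}

\begin{proof}
We drop $t$ and $x$ from the notation. The first step is to locate the endpoint:
\begin{equation}\label{eq:endpoint}
 \E\mu^v(\Delta)\le C\lambda t.
\end{equation}
The measure $\mu^v$ is proportional to $w\mu^a$, where $w(y)=\e^{ay-h(y)}$. By
\eqref{eq:hyp}, both $w$ and $1/w$ are at most $\e^{\lambda^2t+\lambda\Delta}$.
Two applications of Jensen's inequality give
\[
 \e^{\lambda\mu^v(\Delta)}\le\frac{\mu^a(w\e^{\lambda\Delta})}{\mu^a(w)}
 \le\mu^a(w\e^{\lambda\Delta})\,\mu^a(1/w)
 \le\e^{2\lambda^2t}\mu^a(\e^{2\lambda\Delta})^2.
\]
The density of $\mu^a$ is $\e^{F_a}g_t(y-y_*)\zeta_t(x,y)$. Completing the square,
we obtain
\[
 \mu^a\big(\e^{\pm2\lambda(y-y_*)}\big)
 =\exp\{2\lambda^2t+F_a-F_{a\mp2\lambda}\}.
\]
Combining the last two displays yields
\[
 \lambda\mu^v(\Delta)\le6\lambda^2t+2\log2
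 +2|F_a-F_{a-2\lambda}|+2|F_a-F_{a+2\lambda}|.
\]
All the $F_b$ have the same mean by \eqref{eq:Fstat}, so
$\E|F_a-F_b|\le2\sigma\sqrt t$ by Lemma~\ref{lem:flat}. Since
$1\le\sqrt t\le\lambda^2t$, this proves \eqref{eq:endpoint}.

The second step is to control the variation of $q$. Let
\[
 K=\sup_{y\ne y_*}\frac{t\,|q(y)-q(y_*)|}{|y-y_*|}.
\]
By Proposition~\ref{prop:mono}, $-t\,\partial_yq$ is a nonnegative stationary
process of mean one. Applying \eqref{eq:maximal} on each side of $y_*$ gives
$\Pm(K>s)\le2/s$, and so $\E K^{1/2}\le2\sqrt2$. By \eqref{eq:average},
\[
 |\Psi_tv(x)-q(y_*)|\le K\mu^v(\Delta)/t.
\]
H\"older's inequality and \eqref{eq:endpoint} now imply
\[
 \E|\Psi_tv(x)-q(y_*)|^{1/3}
 \le(\E K^{1/2})^{2/3}\big(\E\mu^v(\Delta)/t\big)^{1/3}\le C\lambda^{1/3}.
\]
The constant function $a$ also satisfies \eqref{eq:hyp}, so the same bound holds
for $\Psi_ta(x)$. We conclude by the subadditivity of $|\cdot|^{1/3}$.
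\end{proof}

\subsection{Existence of the limit}

\begin{prop}\label{prop:limit}
For each $a\in\R$ there is a random element $U_a$ of $\cX_{1/2}$, measurable with
respect to the noise, with the following property. If $v\in\cL_m$ has average $a$,
then $\Psi_{-t,0}v(x)\to U_a(x)$ in probability as $t\to\infty$, for each $x$. If
$v$ is also bounded, then $\Psi_{-t,0}v\to U_a$ in probability in $\cX_{1/2}$.
\end{prop}

\begin{proof}
Fix $x$, and let $y_*$ and $\Delta$ be as in Proposition~\ref{prop:merge}.

\emph{Constant data.} Let $t\ge1$ and $0<s\le t$. We have
$\Psi_{-t-s,0}a=\Psi_{-t,0}\tilde v$, where $\tilde v=\Psi_{-t-s,-t}a$. By
\eqref{eq:F}, $\tilde v$ has a primitive $ay+f(y)$, where $f$ is independent of
$\Psi_{-t,0}$ and has the law of $F_a(s,\cdot)-\E F_a(s,0)$. By
Lemma~\ref{lem:flat}, $\E f(y)^2\le\sigma^2t$ and $\E f'(y)^2\le\sigma^2$. Set
\[
 \delta=\sup_y\frac{|f(y)|}{t+\Delta(y)}.
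\]
The function $f^2/(t+\Delta)^2$ is almost surely integrable, so its supremum is at
most its total variation. Therefore
\[
 \E\delta^2\le\E\int\Big(\frac{2|ff'|}{(t+\Delta)^2}
 +\frac{2f^2}{(t+\Delta)^3}\Big)\,dy\le6\sigma^2t^{-1/2}.
\]
Thus $\tilde v$ satisfies \eqref{eq:hyp} with
$\lambda=t^{-1/4}+\delta^{1/2}+\delta$, and $\E\lambda\le Ct^{-1/8}$. We apply
Proposition~\ref{prop:merge} conditionally on $f$ and obtain
\[
 \E|\Psi_{-t-s,0}a(x)-\Psi_{-t,0}a(x)|^{1/3}\le Ct^{-1/24}.
\]
Summing this bound over the scales $t,2t,4t,\dots$ removes the restriction
$s\le t$. Hence $\Psi_{-t,0}a(x)$ is Cauchy in probability as $t\to\infty$.

\emph{General data.} Suppose that $v$ has average $a$. Fix $\lambda>0$, and choose
$\eps\in(0,\lambda)$ with $\eps|a|<\lambda^2$. There is an $A<\infty$ such that
\[
 |h_v(y)-ay|\le A+\eps|y|\le A+\eps|x|+\eps|a|t+\eps\Delta(y).
\]
So \eqref{eq:hyp} holds for all large $t$. As $\lambda$ is arbitrary,
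Proposition~\ref{prop:merge} shows that $\Psi_{-t,0}v(x)$ has the same limit in
probability as $\Psi_{-t,0}a(x)$.

\emph{Convergence in $\cX_{1/2}$.} If $v$ is also bounded, then
$\{\Psi_{-t,0}v\}_{t\ge1}$ is tight by Proposition~\ref{prop:tight}. On a compact
subset of $\cX_{1/2}$, the metric is uniformly equivalent to a metric for
pointwise convergence on $\mathbb Q$. Hence the family is Cauchy in probability in
$\cX_{1/2}$, and so it converges. Let $U_a$ be the limit for $v\equiv a$. By the
previous step, all the other limits agree with it.
\end{proof}

\section{Classification and stability of the extremal invariant measures}
\label{sec:class}

It remains to collect the consequences of Proposition~\ref{prop:limit}. Define
\[
 \nu_\ba=\Law(U_{a_1},\dots,U_{a_N}).
\]
This is a measure on $\cX_{1/2}^N$. That space embeds continuously in $\cX_m^N$ for
$m\in[1/2,1)$.

\begin{proof}[Proof of Theorems~\ref{thm:class} and~\ref{thm:stab}]
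\emph{Stability.} If $\bv$ is bounded and has average $\ba$, then
\[
 \Law(\Psi_t\bv)=\Law(\Psi_{-t,0}\bv)\to\nu_\ba
\]
by Proposition~\ref{prop:limit}, applied to each component.

\emph{Existence.} In particular, $P_t^*\delta_\ba\to\nu_\ba$. By the Feller
property, $\nu_\ba$ is invariant under every $P_t^*$. Each $\Psi_ta(x)$ has mean
$a$ and variance at most $\sigma^2$. By uniform integrability and Fatou's lemma,
so does $U_a(x)$.

Translating the noise in space translates $\Psi_{-t,0}a$, and hence $U_a$, by the
same amount. White noise is ergodic under every nonzero translation. So $\nu_\ba$
is invariant and ergodic under every nonzero translation. In the situation of
(P5), the density $d\mu_i/d\nu_\ba$ is $G$-invariant and therefore constant. This
proves (P5). It implies that $\nu_\ba$ is extremal for every choice of $G$ and $m$,
which is (P3).

\emph{Uniqueness.} Let $\nu\in\Pb_G^{\e}(\cX_m^N)$, and let $\bv\sim\nu$ be
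independent of the noise. Suppose that $\E|\bv(X)|<\infty$ and $\E\bv(X)=\ba$. By
Birkhoff's theorem, $\bv$ almost surely has an average $\bA$, possibly random, and
$\E\bA=\ba$. Let $f$ be a bounded continuous function of finitely many point
values. We use the invariance of $\nu$ and apply Proposition~\ref{prop:limit}
conditionally on $\bv$:
\[
 \nu(f)=\lim_{t\to\infty}\E f(\Psi_{-t,0}\bv)=\E\,\nu_\bA(f).
\]
(The map $\mathbf b\mapsto\nu_{\mathbf b}$ is measurable, being a pointwise limit of
the continuous maps $\mathbf b\mapsto P_t^*\delta_{\mathbf b}$.) Hence $\nu$ is the
mixture $\E\,\nu_\bA$. Suppose that some $A_j$ is not almost surely equal to $a_j$.
Conditioning the mixture on $\{A_j>a_j\}$ and on its complement then splits $\nu$
into two elements of $\Pb_G(\cX_m^N)$ with different means. This contradicts
extremality. So $\bA=\ba$ almost surely, and $\nu=\nu_\ba$.

\emph{The remaining properties.} By \eqref{eq:F} and \eqref{eq:Fstat}, the vectors
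$(\Psi_t(a_j+c))_j$ and $(\Psi_ta_j+c)_j$ have the same law. Letting $t\to\infty$
gives (P2). Since $\nu_\ba=P_1^*\nu_\ba$, Lemma~\ref{lem:weighted}(a) gives (P4).

Finally, (P1) is immediate when $a_j=a_k$. If $a<b$, then $U_a\le U_b$ by
Proposition~\ref{prop:comparison} and passage to the limit. By ergodicity, these
functions almost surely have averages $a$ and $b$, so they are not identical.
Using Proposition~\ref{prop:comparison} again, we get $\Psi_1U_a<\Psi_1U_b$
everywhere. This pair has the same law as $(U_a,U_b)$, and (P1) follows.
\end{proof}

\appendix
\section{Bounds on the Green's function}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:zeta}]
All times lie in $[0,T]$. Write $k_t$ for the function $k^\gamma$ associated with
$\gamma=\gamma^{t,x,y}$, and put $k_0=0$. Then
\[
 \partial_x^i\partial_y^jk_t(r,z)
 =\mathbf 1_{[0,t]}(r)\,(r/t)^i(1-r/t)^j\rho^{(i+j)}(\gamma_r^{t,x,y}-z),
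\]
whose $L^2$ norm is at most $\sqrt T\|\rho^{(i+j)}\|_{L^2}$. Given $B$, the
variables $W(\partial^\alpha k_t)$ are thus centered Gaussians with bounded
variances. It follows that $M_t(\gamma^{t,x,y})$ is a smooth function of $(x,y)$
with values in every $L^p$, $p<\infty$. Each derivative equals $M_t$ times a
polynomial in these Gaussians. Averaging over $B$, and using
$1/\zeta\le\EE[1/M_t]$, we obtain the moment bounds.

For $0<r\le s<t$, we have $|r/s-r/t|\le(t-s)/t$ and
\[
 \gamma^{s,x,y}_r-\gamma^{t,x,y}_r
 =\Big(\frac rs-\frac rt\Big)(x-y-B_s)+\frac rt(B_t-B_s).
\]
Since $\sqrt s\,(t-s)/t\le\sqrt{t-s}$, this gives, for all $0\le s<t$,
\[
 \|\partial^\alpha k_t-\partial^\alpha k_s\|_{L^2}
 \le C\sqrt{t-s}\,\big(1+|x-y|+|B_s|\big)+C|B_t-B_s|.
\]
Let $Y$ be one of the fields $\partial^\alpha\zeta$ or $1/\zeta$, and let
$Q_n=[0,T]\times[-n,n]^2$. By H\"older's inequality, any two points of $Q_n$
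satisfy
\[
 \|Y(t,x,y)-Y(s,x',y')\|_{L^p(\Omega)}
 \le C_p\big(n|t-s|^{1/2}+|x-x'|+|y-y'|\big).
\]
Kolmogorov's theorem provides continuous modifications of all these fields. The
identities that express each $\partial^\alpha\zeta$ as an integral of its
derivatives, and the identity $\zeta\cdot(1/\zeta)=1$, then hold everywhere by
continuity. This proves smoothness and positivity.

Cover $Q_n$ by $O(n^4)$ boxes of size at most $n^{-2}\times1\times1$. After time is
rescaled by $n^2$, the moment estimate in Kolmogorov's theorem bounds
$\E\sup|Y|^p$ on each box by the same constant. Hence
$\E\sup_{Q_n}|Y|^p\le C_pn^4$. Since $p$ is arbitrary, the Borel--Cantelli lemma
shows that almost surely $\sup_{Q_n}|Y|=O(n^\eps)$ for every $\eps>0$. Finally,
$|\log\zeta|\le\zeta+1/\zeta$, and each derivative of $\log\zeta$ is a polynomial in
the fields $Y$. This proves \eqref{eq:growth}.
\end{proof}

\end{document}
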